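\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\up}{{\uparrow}}

\title{Escape rates for aligned rotors in $\Z^d$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Release $n$ rotor walks one after another from the origin of $\Z^d$, with all rotors initially pointing the same way. Florescu, Ganguly, Levine and Peres proved that the number that never return has order $n$ when $d\geq 3$ and order $n/\log n$ when $d=2$. We give a short proof from one telescoping sum. It also identifies the constants: the number is asymptotic to $\alpha_d n$ and to $\frac{\pi}{2}n/\log n$ respectively, where $\alpha_d$ is the escape probability of simple random walk.
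\end{abstract}

\section{Introduction}

A \emph{rotor walk} replaces the random choices of a random walk by a rule of taking turns: each site sends its visitors to its neighbors in a fixed cyclic order \cite{priezzhev,holroyd-propp}. This note concerns how often such a walk escapes to infinity.

To define the walk on $\Z^d$, fix at each site a cyclic order of the $2d$ directions $\pm e_1,\ldots,\pm e_d$. These orders are arbitrary and may vary from site to site. Each site $x$ carries a \emph{rotor}, which initially points in some direction $\rho(x)$. A particle at $x$ takes one step in the direction of the rotor, after which that rotor advances to the next direction in its order. We write $\up$ for the aligned configuration $\rho\equiv e_d$.

Now release $n$ particles from the origin $o$, one at a time, each using the rotors left by its predecessors. A particle stops if it comes back to $o$. Otherwise it walks forever and is said to \emph{escape}. Let $I(\rho,n)$ be the number of escapes. Schramm showed that $\limsup I(\rho,n)/n\leq\alpha_d$ for every $\rho$, where $\alpha_d$ is the probability that simple random walk never returns to its starting point; see \cite[Theorem~10]{holroyd-propp}. A lower bound requires a hypothesis on $\rho$, since there are configurations from which nothing escapes \cite{angel-holroyd}.

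Florescu, Ganguly, Levine and Peres \cite[Theorem~1]{FGLP} proved that $\liminf I(\up,n)/n>0$ for $d\geq3$, and asked whether $\up$ attains Schramm's bound. Our proof of their theorem shows that it does.

\begin{theorem}\label{thm:transient}
For rotor walk in $\Z^d$ with $d\geq 3$,
\[ I(\up,n)=\alpha_d\, n+O\bigl(n^{1/(d-1)}\bigr). \]
\end{theorem}

In the plane they proved the upper bound below, together with $\liminf I(\up,n)/(n/\log n)>0$ \cite[Theorem~2]{FGLP}. Here too we obtain the limit.

\begin{theorem}\label{thm:plane}
Every initial configuration $\rho$ on $\Z^2$ satisfies
\[ \limsup_{n\to\infty}\frac{I(\rho,n)}{n/\log n}\leq\frac{\pi}{2}, \]
and the aligned configuration satisfies
\[ \lim_{n\to\infty}\frac{I(\up,n)}{n/\log n}=\frac{\pi}{2}. \]
\end{theorem}

Both the proof in \cite{FGLP} and ours use the fact that, for aligned rotors, each visited vertical line accounts for an escape. The work in \cite{FGLP} lies in showing that \emph{many} lines are visited. This takes an approximation by finite balls, the abelian property, a gradient bound for Green functions with an arbitrary pole, and a pointwise estimate showing that the particles cover a large sphere. We read the same fact in the other direction: \emph{few} lines are visited. Rotor walk deviates from random walk only at the sites it visits, so the total deviation is small, and none of those four steps is needed. The only results we quote are textbook asymptotics for Green functions with pole at the origin.

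The method of measuring this deviation is due to Holroyd and Propp \cite{holroyd-propp}. Chan \cite{chan} used it to attain Schramm's bound on any transient graph, by choosing the initial rotors so that every error term has a favorable sign. The closest earlier result is by Daiwei He \cite{he}, who obtained the limits $\alpha_d$ and $\pi/2$ for a different configuration, with rotors pointing up in the upper half-space and down in the lower one, under restrictions on the cyclic orders. That proof also sums the gradient of the Green function along vertical lines, but only outside a large ball, whose radius is controlled for $d\geq3$ through rotor-router aggregation. We know of no earlier proof of either limit for $\up$.

\section{Edges and columns}

Fix $n\geq1$ and $\rho$, and write $I=I(\rho,n)$. Throughout, $C$ and the constants implied by $O(\cdot)$ depend only on $d$, and $C$ may change from line to line. We write $|x|$ for the Euclidean norm.

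We begin with two observations about the paths of the particles. The first is well known; see \cite[Lemma~8]{angel-holroyd} and \cite[Lemma~2.1]{FLP}.

\begin{lemma}\label{edges}
Whatever the rotors when it is released, a particle crosses each directed edge at most once.
\end{lemma}

\begin{proof}
Otherwise let $(x,y)$ be the first directed edge that it crosses a second time. This crossing is at least its $(2d+1)$st exit from $x$. The particle leaves $o$ only once, so $x\neq o$, and hence it has already entered $x$ at least $2d+1$ times. Two of these entrances used the same edge, contrary to the choice of $(x,y)$.
\end{proof}

In particular, an escaping particle tends to infinity and leaves a well-defined rotor configuration for the next one. Let the \emph{odometer} $u(x)$ be the total number of exits from $x$ by the $n$ particles, and let $A=\{x:u(x)>0\}$ be the set of visited sites. Then
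\begin{equation}\label{odometer}
u(o)=n \qquad\text{and}\qquad u(x)\leq 2dn\quad\text{for all }x.
\end{equation}

A \emph{column} is a set $\{z\}\times\Z$ with $z\in\Z^{d-1}$. The second observation comes from \cite{FGLP}, and a planar version appears in \cite{holroyd-propp}. It is our only use of alignment.

\begin{lemma}\label{columns}
If $\rho=\up$, then $A$ meets at most $I$ columns.
\end{lemma}

\begin{proof}
When a column is visited for the first time, all its rotors still point in direction $e_d$, so the visitor moves up that column forever. (It is not stopped at $o$, because the first visit to the column of $o$ is the release of the first particle.) Thus each visited column contains the tail of an escaping path, and distinct columns give distinct paths.
\end{proof}

\section{An odometer estimate from a telescoping sum}

For $f:\Z^d\to\R$, define
\[
\Delta f(x)=\frac1{2d}\sum_{y\sim x}\bigl(f(y)-f(x)\bigr),
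\qquad
|\nabla f|(x)=\sum_{y\sim x}|f(y)-f(x)|,
\]
where $y$ runs over the neighbors of $x$. The next lemma holds for every $\rho$. It is a variant of \cite[Proposition~13 and Theorem~9]{holroyd-propp}, where it is also remarked that unvisited sites contribute no error.

\begin{lemma}\label{telescope}
Suppose that $f(x)\to0$ as $|x|\to\infty$ and that $\sum_{x\in A}|\nabla f|(x)<\infty$. Then
\[
\Bigl|\,I f(o)+\sum_{x\in A}u(x)\Delta f(x)\Bigr|\leq\sum_{x\in A}|\nabla f|(x).
\]
\end{lemma}

\begin{proof}
The increments of $f$ along the path of a particle sum to $0$ if it returns and to $-f(o)$ if it escapes. So if $N(x,y)$ is the total number of steps from $x$ to $y$, then
\[
-I f(o)=\sum_{x\in A}\sum_{y\sim x}N(x,y)\bigl(f(y)-f(x)\bigr).
\]
The rearrangement is justified because $N\leq n$ by Lemma~\ref{edges}, so the sum converges absolutely. Since the exits from $x$ cycle through its neighbors, $|N(x,y)-u(x)/(2d)|\leq1$. Replacing $N(x,y)$ by $u(x)/(2d)$ therefore changes the right side by at most $\sum_{x\in A}|\nabla f|(x)$, and turns it into $\sum_{x\in A}u(x)\Delta f(x)$.
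\end{proof}

Each theorem now follows from one application of Lemma~\ref{telescope}.

\section{Higher dimensions: Proof of Theorem~\ref{thm:transient}}

Let $d\geq3$ and $\rho=\up$. Let $G(x)$ be the expected number of visits to $o$ by simple random walk started at $x$. Then $G(o)=1/\alpha_d$ and $\Delta G=-1_{\{o\}}$. By \cite[Theorem~4.3.1]{lawler-limic} there is a constant $a_d$ such that
\[ G(x)=a_d|x|^{2-d}+O(|x|^{1-d}),\qquad x\neq o. \]
Hence $G$ tends to $0$ at infinity and $|\nabla G|(x)\leq C(1+|x|)^{1-d}$. Since $d\geq3$, this bound is summable along a column:
\[
\sum_{t\in\Z}|\nabla G|(z,t)\leq C(1+|z|)^{2-d},\qquad z\in\Z^{d-1}.
\]
By Lemma~\ref{columns}, at most $n$ columns meet $A$. Put $s=n^{1/(d-1)}$ and treat separately the columns with $|z|\leq s$ and those with $|z|>s$, to get
\[
\sum_{x\in A}|\nabla G|(x)\leq C\sum_{z\in\Z^{d-1},\ |z|\leq s}(1+|z|)^{2-d}+Cns^{2-d}=O(s).
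\]
Lemma~\ref{telescope} with $f=G$ now gives $|I/\alpha_d-n|=O(s)$, which is the theorem. \qed

\section{The plane: Proof of Theorem~\ref{thm:plane}}

Let $d=2$, let $n$ be large, and set
\[ r=\frac{n}{\sqrt{\log n}}. \]
(Any radius that is much larger than $n/\log n$ and much smaller than $n$ would do.) Let $f(x)$ be the expected number of visits to $o$ by simple random walk started at $x$ and killed on leaving $\B_r=\{x:|x|<r\}$, with $f=0$ outside $\B_r$. The ball serves only to define $f$; the rotor walks are not stopped when they leave it. By \cite[Theorem~1.6.6 and Proposition~1.6.7]{lawler},
\[
f(o)=\frac2\pi\log r+O(1),\qquad
f(x)=\frac2\pi\log\frac{r}{|x|}+O(|x|^{-1})\quad\text{for }0<|x|<r.
\]
The second formula also holds trivially on the shell $S=\{x:r\leq|x|<r+1\}$. Subtracting the values at neighboring sites gives
\begin{equation}\label{gradient}
|\nabla f|(x)\leq \frac{C}{1+|x|}.
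\end{equation}
As $|\nabla f|$ vanishes outside $\B_r\cup S$, its sum over all of $\Z^2$ is $O(r)$.

We have $\Delta f=-1_{\{o\}}$ in $\B_r$, and $\Delta f=0$ outside $\B_r\cup S$. So for every $\rho$, Lemma~\ref{telescope} gives
\begin{equation}\label{balance}
I f(o)+\sum_{x\in A\cap S}u(x)\Delta f(x)=n+O(r).
\end{equation}
Here $f(o)=(\frac2\pi+o(1))\log n$ and $r=o(n)$. Since $f$ is nonnegative and vanishes on $S$, we have $\Delta f\geq0$ on $S$. Dropping the sum in \eqref{balance} yields the upper bound
\begin{equation}\label{upper}
I\leq\Bigl(\frac\pi2+o(1)\Bigr)\frac{n}{\log n}.
\end{equation}

It remains to show that the dropped sum is $o(n)$ when $\rho=\up$. The visited columns are consecutive and include the column of $o$, and by Lemma~\ref{columns} there are at most $I$ of them. Since $I=o(r)$ by \eqref{upper}, for large $n$ they all lie in the strip $|x_1|\leq r/2$. A column in this strip meets $S$ in at most four sites: at such sites $|x_2|\geq r/2$ and $x_2^2$ lies in an interval of length $2r+1$, which leaves at most two values of $|x_2|$. Thus $\#(A\cap S)\leq4I$. By \eqref{odometer} and \eqref{gradient},
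\[
\sum_{x\in A\cap S}u(x)\Delta f(x)\leq 4I\cdot4n\cdot\frac Cr=o(n).
\]
Now \eqref{balance} reads $I\cdot(\frac2\pi+o(1))\log n=n+o(n)$, as required. \qed

\begin{remark}
The proof of Lemma~\ref{columns} also works when $\rho(x)=e_d$ for $x_d\geq0$ and $\rho(x)=-e_d$ for $x_d<0$, since the first visitor to a column then moves straight up or straight down forever. So both theorems hold with this configuration in place of $\up$. This recovers the limits of \cite{he} with no restriction on the cyclic orders.
\end{remark}

\section{Some remaining questions}

The argument leaves two points unsettled.

\begin{itemize}
\item What is the true order of $I(\up,n)-\alpha_dn$ for $d\geq3$? Lemma~\ref{telescope} ignores all cancellation between sites, and the answer may depend on the cyclic orders.

\item A remark in \cite{FGLP} extends the lower bounds of order $n$ and $n/\log n$ to configurations whose initial rotors contain sufficiently many disjoint paths to infinity. Our proof does not cover that class, because it relies on confining the visited set. Which of those configurations attain the constants $\alpha_d$ and $\pi/2$?
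\end{itemize}

\begin{thebibliography}{9}

\bibitem{angel-holroyd}
O.~Angel and A.~E. Holroyd.
Recurrent rotor-router configurations.
\emph{J. Comb.} 3 (2012), 185--194. arXiv:1101.2484.

\bibitem{chan}
S.~H. Chan.
A rotor configuration with maximum escape rate.
\emph{Electron. Commun. Probab.} 25 (2020), no.~19, 1--5. arXiv:1810.12784.

\bibitem{FGLP}
L.~Florescu, S.~Ganguly, L.~Levine and Y.~Peres.
Escape rates for rotor walks in $\Z^d$.
\emph{SIAM J. Discrete Math.} 28 (2014), 323--334. arXiv:1301.3521.

\bibitem{FLP}
L.~Florescu, L.~Levine and Y.~Peres.
The range of a rotor walk.
\emph{Amer. Math. Monthly} 123 (2016), 627--642. arXiv:1408.5533.

\bibitem{he}
D.~He.
A rotor configuration in $\Z^d$ where Schramm's bound of escape rates attains.
arXiv:1405.3400, 2014.

\bibitem{holroyd-propp}
A.~E. Holroyd and J.~Propp.
Rotor walks and Markov chains.
In \emph{Algorithmic Probability and Combinatorics}, Contemp. Math. 520, Amer. Math. Soc., 2010, 105--126. arXiv:0904.4507.

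\bibitem{lawler}
G.~F. Lawler.
\emph{Intersections of Random Walks}.
Birkh\"auser, 1991.

\bibitem{lawler-limic}
G.~F. Lawler and V.~Limic.
\emph{Random Walk: A Modern Introduction}.
Cambridge University Press, 2010.

\bibitem{priezzhev}
V.~B. Priezzhev, D.~Dhar, A.~Dhar and S.~Krishnamurthy.
Eulerian walkers as a model of self-organized criticality.
\emph{Phys. Rev. Lett.} 77 (1996), 5079--5082.

\end{thebibliography}

\end{document}
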